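\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the sharp Steklov lower bound]{A short proof of the Xia--Xiong lower bound for the first nonzero Steklov eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xia and Xiong proved that a compact Riemannian manifold with nonnegative sectional curvature, whose boundary has principal curvatures at least $c>0$, has first nonzero Steklov eigenvalue at least $c$, and that only the Euclidean ball of radius $1/c$ attains this value. We give a short, self-contained proof of both assertions. We take as weight function the solution of a linear Dirichlet problem adapted to the eigenfunction, and compare it with the distance to the boundary by the maximum principle. One application of the divergence theorem then gives the bound. The distance function is never smoothed, and the cut locus plays no role.
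\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega^n,g)$, $n\ge2$, be a compact connected smooth Riemannian manifold with nonempty boundary $\Sigma$ and outward unit normal $\nu$. A number $\sigma$ is a Steklov eigenvalue of $\Omega$ if the problem
\begin{equation*}
\begin{cases}
\Delta f=0&\text{in }\Omega,\\
\partial_\nu f=\sigma f&\text{on }\Sigma
\end{cases}
\end{equation*}
has a nonzero solution. The eigenfunctions are smooth up to the boundary, and the eigenvalues, repeated according to multiplicity, form a sequence $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots\to\infty$. The eigenfunctions for $\sigma_1$ are the minimizers in
\begin{equation}\label{rayleigh}
\sigma_1=\min\left\{\frac{\int_\Omega|\nabla f|^2\,dv}{\int_\Sigma f^2\,da}\ :\ f\in C^\infty(\Omega),\ f|_\Sigma\not\equiv0,\ \int_\Sigma f\,da=0\right\}.
\end{equation}
See \cite{GP17} for background. Our subject is the sharp lower bound for $\sigma_1$ in terms of the second fundamental form $h$ of $\Sigma$.

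\subsection{The sharp lower bound}\

Suppose that $h\ge cg_\Sigma$ for a constant $c>0$. The inequality $\sigma_1\ge c$ is due to Payne \cite{Pay70} for plane domains and to Escobar \cite{Esc97} for surfaces of nonnegative curvature. For $n\ge3$ and $\Ric_g\ge0$, Escobar obtained $\sigma_1>c/2$ in \cite{Esc97} and conjectured $\sigma_1\ge c$ in \cite{Esc99}. His estimate was improved by Duncan and Kumar \cite{DK25}, but the conjecture has recently been disproved by Sun, Wang and Wang \cite{SWW26} and by Girouard and H\'eli\`ere \cite{GH26}. It is true when the sectional curvature is nonnegative, by the following theorem of Xia and Xiong. The purpose of this paper is to give a simpler proof of it.

\begin{thm}[\cite{XX24}]\label{thm1}
Let $(\Omega^n,g)$ be as above, and suppose that for some $c>0$
\begin{equation}\label{curv}
\Sect_g\ge0\ \text{ in }\Omega,\qquad h\ge cg_\Sigma\ \text{ on }\Sigma.
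\end{equation}
Then $\sigma_1\ge c$. Moreover, $\sigma_1=c$ if and only if $\Omega$ is isometric to a Euclidean ball of radius $1/c$.
\end{thm}

The proof in \cite{XX24} inserts the weight
\[
V=\rho-\frac c2\rho^2,\qquad \rho=\dist(\cdot,\Sigma),
\]
into the weighted Reilly formula of Qiu and Xia \cite{QX15} and into a Pohozaev identity. This weight satisfies $\nabla^2V\le-cg$, but only in a weak sense at the cut locus. The main technical step is to replace $V$, by Greene--Wu convolution \cite{GW79} and gluing, with a smooth function that has the same boundary behavior and almost the same Hessian bound. For the equality case, the manifold is split along the eigenfunction, $\Sigma$ is described by two graphs, and Li's inradius theorem \cite{Li14} is applied to a level set; this argument is credited there to B.~Andrews. The extension of the theorem by Liu and Yang \cite{LY26} uses the same identities and the same smoothing. For Euclidean domains, Z.~Wang \cite{Wan26} also works with a $C^{1,1}$ weight, obtained from a Minkowski decomposition of the ball and an extension theorem for convex functions.

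Our starting point is that the weight may depend on the eigenfunction $f$, and that its Hessian then matters only in the direction $\nabla f$. So a scalar equation can take the place of the matrix inequality $\nabla^2V\le-cg$. For $\varepsilon>0$ we solve the linear elliptic problem
\begin{equation}\label{intro-pde}
\nabla^2w(\nabla f,\nabla f)+\varepsilon\Delta w=-c\,(|\nabla f|^2+n\varepsilon)\ \text{ in }\Omega,\qquad w=0\ \text{ on }\Sigma.
\end{equation}
The solution is automatically smooth. The function $V$ serves only as a barrier, for which no regularity is needed. The maximum principle gives $0\le w\le V$, hence $|\partial_\nu w|\le1$, and the divergence theorem gives $\sigma_1\ge c$. In the equality case, the concavity of $V$ along one geodesic locates the center of the ball, and its concavity along the geodesics from that center identifies the metric. All dimensions $n\ge2$ are treated together. Beyond basic Riemannian geometry (Bochner's formula, the variation formulas for length, Jacobi fields), we use only the classical linear Dirichlet problem.

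Several ingredients are not ours. The function $V$ and the two inequalities of Proposition~\ref{prop-key} come from \cite{XX24}. The concavity of $V$ is a case of the comparison theorems of Heintze--Karcher \cite{HK78} and Kasue \cite{Kas82}, and the bound $\rho\le1/c$ with its equality case is in \cite{Kas83,Li14}. We reprove what we need from a single second variation, using support functions in the manner of Calabi \cite{Cal58}. Problem \eqref{intro-pde} is an anisotropic version of the problem $\Delta w=\mathrm{const}$, $w|_\Sigma=0$, used by Reilly \cite{Rei77} and Ros \cite{Ros87}. What we add is the choice of the weight \eqref{intro-pde} and the direct treatment of equality.

\subsection{Comparison with the spectrum of the boundary}\

Let $0=\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $-\Delta_\Sigma$. The same argument, with other coefficients in \eqref{intro-pde}, also yields the second result of Xia and Xiong. It is not needed for Theorem~\ref{thm1}.

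\begin{thm}[\cite{XX24}]\label{thm2}
Under the assumptions of Theorem~\ref{thm1}, we have $(n-1)c\,\sigma_j\le\lambda_j$ for all $j\ge1$. For $j=1$, equality holds if and only if $\Omega$ is isometric to a Euclidean ball of radius $1/c$.
\end{thm}

Section~\ref{sec2} contains the integral identity. In Section~\ref{sec3} we prove the concavity of $V$ and construct the weight. The two theorems are proved in Section~\ref{sec4}.

\section{A divergence identity}\label{sec2}

We assume \eqref{curv} from now on. Replacing $g$ by $c^2g$, we also assume that
\[
c=1.
\]
We write $\Omega^\circ=\Omega\setminus\Sigma$, and functions in $C^\infty(\Omega)$ are smooth up to $\Sigma$. Our conventions are that $h(X,Y)=\ip{\nabla_X\nu}{Y}$, $H=\tr h$, and that $\ip{R(X,Y)Y}{X}$ is the sectional curvature of an orthonormal pair $X,Y$. Symmetric $2$-tensors are identified with endomorphisms by means of $g$. All geodesics have unit speed.

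Let $f\in C^\infty(\Omega)$ be harmonic and put $e=\frac12|\nabla f|^2$. By Bochner's formula,
\begin{equation}\label{bochner}
\Delta e=|\nabla^2f|^2+\Ric_g(\nabla f,\nabla f)\ge|\nabla^2f|^2.
\end{equation}
Since $\dv(df\otimes df)=\nabla^2f(\nabla f,\cdot)=de$ and $\dv(|\nabla f|^2g)=2\,de$, each of the two positive semidefinite tensors
\begin{equation}\label{tensors}
S=df\otimes df,\qquad S=|\nabla f|^2g-df\otimes df
\end{equation}
has divergence $de$. The first is used for Theorem~\ref{thm1}, and the second only for Theorem~\ref{thm2}.

\begin{prop}\label{prop-id}
Let $A$ be a smooth symmetric $2$-tensor with $\dv A=de$, and let $w\in C^\infty(\Omega)$ vanish on $\Sigma$. Then
\begin{equation}\label{identity}
\int_\Omega\bigl(w\Delta e-\ip{A}{\nabla^2w}\bigr)\,dv=\int_\Sigma(-\partial_\nu w)\,A(\nu,\nu)\,da.
\end{equation}
\end{prop}

\begin{proof}
The vector field $w\nabla e-A\nabla w$ has divergence $w\Delta e-\ip{A}{\nabla^2w}$, because the two terms $\ip{\nabla w}{\nabla e}$ cancel. On $\Sigma$ it equals $-(\partial_\nu w)A\nu$.
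\end{proof}

\section{The distance to the boundary and the weight function}\label{sec3}

Let $\rho=\dist(\cdot,\Sigma)$ and $V=\rho-\frac12\rho^2$. The function $V$ is continuous on $\Omega$ and smooth near $\Sigma$, with
\begin{equation}\label{V-bdry}
V=0,\qquad\nabla V=-\nu\qquad\text{on }\Sigma.
\end{equation}
Also $V\le\frac12$, with equality exactly where $\rho=1$.

\subsection{Concavity along geodesics}

\begin{prop}\label{prop-concave}
We have $\rho\le1$, and hence $V\ge0$. For every geodesic $\alpha$ in $\Omega^\circ$, the function $s\mapsto V(\alpha(s))+\frac12s^2$ is concave.
\end{prop}

\begin{proof}
Let $x\in\Omega^\circ$ and $\ell=\rho(x)$, and let $\gamma:[0,\ell]\to\Omega$ be a shortest path from $\Sigma$ to $x$. It is a geodesic with $\gamma'(0)=-\nu$, and it lies in $\Omega^\circ$ for $t>0$. Given a parallel field $E\perp\gamma'$ and real numbers $a,b$, put
\[
Y(t)=(1-at)E(t)+\frac{bt}{\ell}\gamma'(t).
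\]
Since $Y(0)$ is tangent to $\Sigma$, the field $Y$ is the variation field of a family of curves $\gamma_s$ in $\Omega$ that start on $\Sigma$ and end at $\exp_x(sY(\ell))$. Their lengths $L(s)$ satisfy $L(s)\ge\rho(\exp_x(sY(\ell)))$ and $L(0)=\ell$. The variation formulas and \eqref{curv} give $L'(0)=b$ and
\begin{equation}\label{second-var}
\begin{aligned}
L''(0)&=a^2\ell|E|^2-h(E(0),E(0))-\int_0^\ell(1-at)^2\ip{R(E,\gamma')\gamma'}{E}\,dt\\
&\le(a^2\ell-1)|E|^2.
\end{aligned}
\end{equation}

First take $a=1/\ell$, $b=0$ and $|E|=1$. Then $Y(\ell)=0$, so $L$ has a minimum at $0$ and $0\le L''(0)\le1/\ell-1$. This proves $\rho\le1$.

Now fix $a\in(0,1)$ and put $V_a=\rho-\frac a2\rho^2$. Let $\alpha$ be a geodesic with $\alpha(0)=x$. Since $a\ell<1$, we can choose $E$ and $b$ so that $Y(\ell)=\alpha'(0)$, and then $(1-a\ell)^2|E|^2+b^2=1$. The function $t-\frac a2t^2$ is increasing for $t<1/a$. Hence $\psi=L-\frac a2L^2$ satisfies $\psi\ge V_a\circ\alpha$ near $0$, with equality at $0$. By \eqref{second-var} and $a^2\ell-1\le-a(1-a\ell)$,
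\[
\psi''(0)=(1-a\ell)L''(0)-ab^2\le-a\bigl((1-a\ell)^2|E|^2+b^2\bigr)=-a.
\]
This applies at every point of $\alpha$. So at each point the continuous function $V_a(\alpha(s))+\frac a2s^2$ is touched from above by a smooth function whose second derivative there is nonpositive. Such a function is concave. Indeed, otherwise it would have an interior local minimum after subtraction of a suitable affine function and of $\delta s^2$ with $\delta>0$ small, and the touching function at that point would have second derivative at least $2\delta$. Letting $a\to1$ completes the proof.
\end{proof}

\subsection{A smooth weight below $V$}\

We use the following classical facts; see for example \cite[Ch.~5, \S\S1--2]{Tay11}. Let $A$ be a smooth positive definite symmetric $2$-tensor on $\Omega$. If $u\in C^\infty(\Omega)$ satisfies $\ip{A}{\nabla^2u}\ge0$ and $u|_\Sigma=0$, then $u\le0$ (the maximum principle). Consequently, by the Fredholm alternative and elliptic regularity, for every $F\in C^\infty(\Omega)$ the problem $\ip{A}{\nabla^2u}=F$, $u|_\Sigma=0$ has a unique solution $u\in C^\infty(\Omega)$.

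Fix once and for all a function $\varphi\in C^\infty(\Omega)$ that is positive in $\Omega^\circ$ and zero on $\Sigma$. After multiplying it by a small positive constant, we have $\nabla^2\varphi\ge-g$.

\begin{prop}\label{prop-weight}
Let $A$ be a smooth positive definite symmetric $2$-tensor on $\Omega$, and let $w\in C^\infty(\Omega)$ solve
\begin{equation}\label{pde}
\ip{A}{\nabla^2w}=-\tr A\ \text{ in }\Omega,\qquad w=0\ \text{ on }\Sigma.
\end{equation}
Then $\varphi\le w\le V$ in $\Omega$, and $-\partial_\nu w\le1$ on $\Sigma$.
\end{prop}

\begin{proof}
Since $\ip{A}{\nabla^2(\varphi-w)}=\ip{A}{\nabla^2\varphi+g}\ge0$, the maximum principle gives $\varphi\le w$.

Suppose that $w>V$ somewhere. Then for some $\theta\in(0,1)$ the function $\theta w-V$ has a positive maximum, at a point $x\in\Omega^\circ$. For any geodesic $\alpha$ with $\alpha(0)=x$ and all small $s$, maximality and Proposition~\ref{prop-concave} give
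\[
\theta\bigl(w(\alpha(s))+w(\alpha(-s))-2w(x)\bigr)\le V(\alpha(s))+V(\alpha(-s))-2V(x)\le-s^2.
\]
Thus $\nabla^2w\le-\theta^{-1}g$ at $x$, so that $\ip{A}{\nabla^2w}<-\tr A$ there. This contradicts \eqref{pde}. Hence $w\le V$. As both functions vanish on $\Sigma$, we get $-\partial_\nu w\le-\partial_\nu V=1$.
\end{proof}

\section{Proofs of the two theorems}\label{sec4}

\begin{prop}\label{prop-key}
Every harmonic function $f\in C^\infty(\Omega)$ satisfies
\begin{align}
\int_\Omega|\nabla f|^2\,dv&\le\int_\Sigma(\partial_\nu f)^2\,da,\label{key1}\\
(n-1)\int_\Omega|\nabla f|^2\,dv&\le\int_\Sigma|\nabla_\Sigma f|^2\,da.\label{key2}
\end{align}
If equality holds in either of them, then $\nabla^2f=0$.
\end{prop}

\begin{proof}
Let $S$ be either tensor in \eqref{tensors}. For $\varepsilon>0$ put $A=S+\varepsilon g$, and let $w$ solve \eqref{pde}. Since $\dv A=de$, identity \eqref{identity} reads
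\[
\int_\Omega(\tr A+w\Delta e)\,dv=\int_\Sigma(-\partial_\nu w)\,A(\nu,\nu)\,da.
\]
By \eqref{bochner} and Proposition~\ref{prop-weight}, we have $w\Delta e\ge\varphi|\nabla^2f|^2$ and $-\partial_\nu w\le1$. We insert these bounds, which eliminates $w$, and let $\varepsilon\to0$ to obtain
\[
\int_\Omega\tr S\,dv+\int_\Omega\varphi|\nabla^2f|^2\,dv\le\int_\Sigma S(\nu,\nu)\,da.
\]
The two choices of $S$ give \eqref{key1} and \eqref{key2}. The last assertion holds because $\varphi>0$ in $\Omega^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $f$ be an eigenfunction for $\sigma_1$. By \eqref{key1} and Green's formula,
\[
0<\int_\Omega|\nabla f|^2\,dv\le\int_\Sigma(\partial_\nu f)^2\,da=\sigma_1\int_\Sigma f\,\partial_\nu f\,da=\sigma_1\int_\Omega|\nabla f|^2\,dv.
\]
Hence $\sigma_1\ge1$. On the Euclidean unit ball the coordinate functions are eigenfunctions with eigenvalue $1$, so equality holds there.

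Conversely, suppose that $\sigma_1=1$. Then $\partial_\nu f=f$ on $\Sigma$, and $\nabla^2f=0$ by Proposition~\ref{prop-key}. We normalize $f$ so that $|\nabla f|\equiv1$.

\smallskip
\emph{Step 1. There is a point $o$ with $\rho(o)=1$.}
Let $p$ be a minimum point of $f$. Since $|\nabla f|=1$, we have $p\in\Sigma$ and $\nabla f(p)=-\nu$, so $f(p)=\partial_\nu f(p)=-1$. The integral curve $\alpha$ of the parallel field $\nabla f$ with $\alpha(0)=p$ is a geodesic that enters $\Omega^\circ$, and $f(\alpha(s))=s-1$. As $f$ is bounded, $\alpha$ returns to $\Sigma$ at a first time $\tau>0$. By Proposition~\ref{prop-concave}, the function
\[
u(s)=V(\alpha(s))+\tfrac12(s-1)^2
\]
is concave on $[0,\tau]$. At both endpoints, \eqref{V-bdry} gives $u'=-\partial_\nu f+f=0$. Hence $u$ is constant, equal to $u(0)=\frac12$. From $V(\alpha(\tau))=0$ we get $\tau=2$. The point $o=\alpha(1)$ then has $V(o)=\frac12$, that is, $\rho(o)=1$.

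\smallskip
\emph{Step 2. The map $\exp_o$ is an isometry from the closed unit ball $B\subset T_o\Omega$ onto $\Omega$.}
Let $\beta$ be any geodesic with $\beta(0)=o$, continued as long as it stays in $\Omega^\circ$. Since $V$ is maximal at $o$, the concave function $V(\beta(s))+\frac12s^2$ has nonpositive right derivative at $0$. It is therefore nonincreasing for $s\ge0$, which gives
\[
0\le V(\beta(s))\le\tfrac12(1-s^2).
\]
So $\beta$ reaches $\Sigma$ no later than $s=1$, and no earlier because $\rho(o)=1$. Thus $\exp_o$ is defined on $B$, we have $\exp_o^{-1}(\Sigma)=\partial B$, and every radial geodesic, run backwards, is a shortest path $\gamma$ from $\Sigma$ to $o$.

Apply \eqref{second-var} to such a $\gamma$ with $\ell=a=1$ and $b=0$. Since $Y(\ell)=0$, we have $L''(0)\ge0$, and this forces $\ip{R(E,\gamma')\gamma'}{E}\equiv0$ for every parallel $E\perp\gamma'$. So the symmetric operator $R(\cdot,\gamma')\gamma'$ vanishes along $\gamma$. Along a radial geodesic, the Jacobi fields vanishing at $o$ are therefore parallel fields multiplied by the arc length from $o$. This says that $\exp_o:B\to\Omega$ is a local isometry for the Euclidean metric on $B$. It is a covering map, since $B$ is compact, $\Omega$ is connected and $\exp_o^{-1}(\Sigma)=\partial B$. Finally, $\rho(\exp_oX)\le1-|X|$ for $X\in B$, so $0$ is the only preimage of $o$. The covering has one sheet, and $\exp_o$ is an isometry.
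\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The harmonic extensions of orthonormal eigenfunctions for $\lambda_0,\dots,\lambda_j$ span a space of dimension $j+1$. By \eqref{key2}, every $f$ in this space satisfies
\begin{equation}\label{chain}
(n-1)\int_\Omega|\nabla f|^2\,dv\le\int_\Sigma|\nabla_\Sigma f|^2\,da\le\lambda_j\int_\Sigma f^2\,da.
\end{equation}
The min-max principle gives $(n-1)\sigma_j\le\lambda_j$. On the unit ball, $\sigma_j=1$ and $\lambda_j=n-1$ for $1\le j\le n$, so equality holds for these $j$.

Suppose that $\lambda_1=(n-1)\sigma_1$, and let $f$ be the harmonic extension of an eigenfunction for $\lambda_1$. Then $\int_\Sigma f\,da=0$. Comparing \eqref{chain} with \eqref{rayleigh}, we see that $\partial_\nu f=\sigma_1f$ and that equality holds in \eqref{key2}, so $\nabla^2f=0$. The tangential trace and the mixed components of this equation on $\Sigma$ are
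\[
0=\Delta_\Sigma f+H\partial_\nu f=\sigma_1\bigl(H-(n-1)\bigr)f,\qquad 0=\sigma_1\nabla_\Sigma f-h(\nabla_\Sigma f).
\]
Since $\lambda_1>0$, there is a point of $\Sigma$ where $f\nabla_\Sigma f\ne0$. At that point the first equation and $h\ge g_\Sigma$ give $h=g_\Sigma$, and the second then gives $\sigma_1=1$. By Theorem~\ref{thm1}, $\Omega$ is a Euclidean unit ball.
\end{proof}

\end{document}
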